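\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BO}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
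\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Skew}{Skew}

\title{Intertwining Operators between Holomorphic Discrete Series Representations via the Casimir Element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nakahama's theorem expressing the intertwining operators between holomorphic discrete series representations of $G$ and of a subgroup $G_1$ as differential operators, and of all his explicit formulas for the embeddings into representations of scalar type. The general theorem follows from the universal property of generalized Verma modules and Taylor's formula. Continuity on spaces of holomorphic functions is automatic, for all parameters. The explicit formulas follow from one Casimir equation and the Leibniz rule. No invariant norm is computed, and the conjecture originally assumed for $(E_{7(-25)},U(1)\times E_{6(-14)})$ is not needed.

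\medskip\noindent
\emph{Key words:} branching laws; holographic operators; symmetric pairs; holomorphic discrete series representations; Casimir element

\noindent\emph{Mathematics Subject Classification:} 22E45; 43A85; 17C30
\end{abstract}

\section{Introduction}

This paper gives a short proof of Nakahama's construction \cite{N1} of intertwining operators between a holomorphic discrete series representation of a Lie group and those of a subgroup, together with his explicit formulas for the embedding operators.

Let $G\supset G_1$ be reductive groups of Hermitian type whose bounded symmetric domains $D\supset D_1$ are holomorphically embedded. A holomorphic discrete series representation $\cH_\tau(D,V)$ restricts to a discrete sum of representations $\cH_\rho(D_1,W)$, and the summands are known \cite{JV,K1}. Finding the operators that realize this decomposition is the last stage of Kobayashi's program \cite{K2}. The projections are differential operators, whose symbols are characterized by the F-method \cite{KP}; for tensor products see \cite{PZ}. The embeddings, now called holographic operators, have infinite order in general.

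We recall the results of \cite{N1}. Write $\fp^+=\fp^+_1\oplus\fp^+_2$, where $D\subset\fp^+$ and $D_1\subset\fp^+_1$. A summand corresponds to an equivariant polynomial $\rK$ on $\fp^+_2$. The main theorem \cite[Theorem~3.10]{N1} gives the two operators in the form
\[
f\mapsto F^*(\bar\partial)f\big|_{x_2=0},\qquad f\mapsto F(x_2;\bar\partial)f(x_1),
\]
where $F^*$ and $F$ are inner products of exponential functions with kernels built from $\rK$. For symmetric pairs with $G$ simple, scalar $\tau=\chi^{-\lambda}$, and certain families of $W$, the second symbol is then found to be
\begin{equation}\label{shape}
F=\sum_\bn\frac{\cK_\bn}{b(\bn)},\qquad\text{where}\quad \sum_\bn\cK_\bn=e^L\rK,\quad L(x_2;w)=\tfrac12(Q(x_2)w|w).
\end{equation}
Here $\cK_\bn$ is a $K_1$-isotypic component and $b(\bn)$ is a product of Pochhammer symbols in $\lambda$.

The proof in \cite{N1} constructs an invariant kernel, proves its uniqueness, and converts the resulting integral operator through the Fock space. To reach \eqref{shape}, it expands the kernel separately for each pair and inserts the norm formulas of \cite{FK,N0}. One pair depends on a conjecture of \cite{N0}, and another needs an additional argument with residues. The later papers \cite{N2,N3,N4} build on these results, and reproducing kernel formulas for general discrete series are studied in \cite{OV}. We know of no other derivation of the whole list \eqref{shape}.

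Our proof has three steps.
\begin{enumerate}\itemsep=0pt
\item The embedding is the homomorphism of a generalized Verma module determined by $\rK$, and the projection is its adjoint. Both commute with translations, so Taylor's formula gives their symbols (Theorem~\ref{main}).
\item An inequality between consecutive degrees shows that every such homomorphism is continuous on holomorphic functions (Theorem~\ref{cont}). This replaces the three separate convergence proofs of \cite[Theorems~3.6, 3.12, 3.13]{N1} for the embeddings, and removes their hypotheses.
\item The Casimir element of $G_1$ gives an equation $HF=LF$ that determines $F$. The Leibniz rule reduces \eqref{shape} to a rule for the change in $b(\bn)$ when two boxes are added to $\bn$ (Proposition~\ref{criterion}). Four short checks of this rule give all of \cite[Theorems~5.7, 5.10, 5.12, 5.17, 5.19, 7.2]{N1}.
\end{enumerate}
No lemma of \cite{N1} and no norm formula enters these proofs.

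Several ideas are borrowed. The use of Verma modules for this branching problem is standard \cite{JV,KP}, and the role of translations is visible in \cite[Lemma~3.7]{N1} and \cite[Theorem~2.4]{N4}. Solving a triangular Casimir equation is the method of \cite{DLO,CS}, and related operators on filtered homogeneous bundles appear in \cite{KM}. Recursions between $K$-types driven by Casimir eigenvalues go back at least to \cite{BOO}. Our division of the pairs into three types follows \cite{N2,N3}. What we add is the estimate in step~2 and the commutator identity \eqref{key} behind step~3.

Section~\ref{s2} fixes notation, and Section~\ref{s3} contains the general theory. In Section~\ref{s4} we derive the Casimir equation and the criterion for \eqref{shape}, which we apply in Section~\ref{s5}.

\section{Preliminaries for general theory}\label{s2}

The facts in this section are standard; see \cite{EHW,FKKLR}.

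\subsection{Lie algebras and Jordan triple systems}

Let $G$ be a connected real reductive group with Cartan involution $\vartheta$ and $K=G^\vartheta$. We assume that its non-compact simple factors are of Hermitian type and that the centre of $\fg$ lies in $\fk$. Then $\fg^\BC=\fp^+\oplus\fk^\BC\oplus\fp^-$, where a central element $z\in\fk$ acts on $\fp^\pm$ by $\pm\sqrt{-1}$. Extend $\vartheta$ anti-linearly, and for $x,y\in\fp^+$ put
\[
\bar y=-\vartheta y\in\fp^-,\qquad Q(x)y=\tfrac12[[x,\bar y],x].
\]
Fix an invariant symmetric bilinear form $\beta$, negative definite on $\fk$, such that $(x|y)=\beta(x,\bar y)$ is the inner product on $\fp^+$ in which primitive tripotents have length one. The domain $D\simeq G/K$ is the unit ball of the spectral norm $|\cdot|_\infty$. For $x,y\in D$, let $B(x,y)\in\tilde K^\BC$ be the Bergman operator and $x^y$ the quasi-inverse. Near the origin we have the symmetry and shifting formulas \cite[\S3]{Lo}
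\begin{equation}\label{jordan}
x^y=x+Q(x)y^x,\qquad (Q(y)u)^x=Q(y)\big(u^{Q(y)x}\big).
\end{equation}

\subsection{Holomorphic discrete series representations}

Let $(\tau,V)$ be an irreducible holomorphic representation of $\tilde K^\BC$. The universal cover $\tilde G$ acts on $\cO_\tau(D,V)$, whose $\tilde K$-finite vectors are the polynomials $\cP(\fp^+,V)$. An element $a\in\fp^+$ acts by $-\partial_a$, and $\bar a$ acts by
\[
R_a=\partial_{Q(x)a}-d\tau([x,\bar a]).
\]
For a polynomial $f$ and $x,y\in D$, the action of $\exp\bar y$ is
\begin{equation}\label{exp}
\sum_{m\ge0}\frac1{m!}(R_y^mf)(x)=\tau(B(x,y))f(x^y).
\end{equation}

Let $M_\tau=U(\fg^\BC)\otimes_{U(\fk^\BC+\fp^+)}V=S(\fp^-)\otimes V$. The inclusion of the constants extends to a graded homomorphism $M_\tau\to\cP(\fp^+,V)$ between spaces with equal graded dimensions. If $\tau$ is unitary on $\tilde K$, its kernel is the radical of the invariant Hermitian form on $M_\tau$. That form is positive semi-definite exactly when $\tau(B(x,y))$ is the reproducing kernel of a Hilbert space $\cH_\tau(D,V)$. In this case the image of $M_\tau$ is $\cH_\tau(D,V)_{\tilde K}$, on which $R_a$ is adjoint to $\partial_a$.

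We call $\tau$ \emph{regular} if $\cH_\tau(D,V)_{\tilde K}=\cP(\fp^+,V)$. Equivalently, the form on $M_\tau$ is positive definite, and then $M_\tau\simeq\cP(\fp^+,V)$. For a holomorphic discrete series representation the norm is an $L^2$-norm on $D$ with an integrable matrix weight, so $\tau$ is regular.

For functions holomorphic near $0$, with homogeneous parts $f_m$ and $g_m$, we write $\langle f,g\rangle_\tau=\sum_m\langle f_m,g_m\rangle_\tau$. This is the Hilbert inner product whenever both belong to $\cH_\tau(D,V)$. If $\Phi$ is $\Hom(U,V)$-valued, then $\langle f,\Phi\rangle_\tau\in U$ is defined by $(\langle f,\Phi\rangle_\tau,u)=\langle f,\Phi u\rangle_\tau$. For an anti-holomorphic polynomial $p$, the constant coefficient operator $p(\bar\partial)$ is defined by $p(\bar\partial)e^{(x|w)}=p(w)e^{(x|w)}$.

\section{Intertwining operators between holomorphic discrete series representations}\label{s3}

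\subsection{Setting}

Let $G_1\subset G$ be a connected $\vartheta$-stable reductive subgroup with $z\in\fg_1$. Put $\fp^\pm_1=\fp^\pm\cap\fg_1^\BC$ and $\fp^+_2=(\fp^+_1)^\perp$, and write $x=x_1+x_2$ accordingly. A spectral decomposition in $\fp^+_1$ is also one in $\fp^+$, so the domain of $G_1$ is $D_1=D\cap\fp^+_1$.

Let $(\rho,W)$ be an irreducible representation of $\tilde K_1^\BC$; reducible $V$ and $W$ are handled by taking direct sums. Let $\rK\neq0$ be a $\Hom(W,V)$-valued polynomial on $\fp^+_2$ with
\[
\rK(kx_2)=\tau(k)\rK(x_2)\rho(k)^{-1}\qquad(k\in\tilde K_1^\BC).
\]
It is homogeneous because $z\in\fk_1$. We regard it as a function on $\fp^+$ independent of $x_1$, and put
\[
\hat\rK(x;y)=\tau(B(x,y))\rK(x^y)\qquad(x\in D,\ y\in D_1).
\]
A \emph{homomorphism} will mean a $(\fg_1,\tilde K_1)$-homomorphism.

\subsection{Integral expression}

\begin{Proposition}\label{verma}
If $\tau$ is regular, so is $\rho$. If $\rho$ is regular, there is a unique homomorphism $\cF\colon\cP(\fp^+_1,W)\to\cP(\fp^+,V)$ with $\cF v=\rK v$ for $v\in W$, and
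\begin{equation}\label{kernel}
(\cF f)(x)=\big\langle f,\hat\rK(x;\cdot)^*\big\rangle_\rho .
\end{equation}
\end{Proposition}

\begin{proof}
The map $v\mapsto\rK v$ is $\tilde K_1$-equivariant and injective, and $\fp^+_1$ kills its image. It therefore extends uniquely to a homomorphism $M_\rho\to\cP(\fp^+,V)$.

Suppose $\tau$ is regular. Then $\cP(\fp^+,V)=M_\tau$ is a graded free $S(\fp^-_1)$-module. The space $\rK W$ is orthogonal to $\fp^-_1M_\tau$, so a basis of it is part of a free basis. Hence $M_\rho\to M_\tau$ is injective. The inner product pulls back to a positive definite invariant form on $M_\rho$, so $\rho$ is regular.

If $\rho$ is regular, then $M_\rho=\cP(\fp^+_1,W)$, which gives $\cF$. This space is spanned by the polynomials $f=R_y^mv/m!$, and it suffices to check \eqref{kernel} for them. By \eqref{exp}, $f$ is the part of degree $m$ of the reproducing kernel $\rho(B(\cdot,y))v$. So the right side of \eqref{kernel} is the part of $\hat\rK(x;y)v$ of degree $m$ in $y$. The left side is $(R_y^m\rK v)(x)/m!$, which is the same by \eqref{exp}.
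\end{proof}

\subsection{Differential expression}

\begin{Lemma}\label{odd}
If $(G,G_1)$ is symmetric, then $\hat\rK(x_2;y)=\tau(B(x_2,y))\rK\big(x_2^{Q(y)x_2}\big)$.
\end{Lemma}

\begin{proof}
It suffices to work near the origin. The involution fixes $y$ and negates $x=x_2$, so the $\fp^+_2$-component of $x^y$ is its odd part in $x$. By \eqref{jordan}, $x^y=x+Q(x)y+Q(x)Q(y)x^y$, so this odd part solves $u=x+Q(x)Q(y)u$. By \eqref{jordan} again, so does $x^{Q(y)x}$. The solution is unique.
\end{proof}

For a linear map $\Lambda$ from polynomials to a finite-dimensional space, Taylor's formula says that
\begin{equation}\label{taylor}
\Lambda\big(f(x+\cdot)\big)=p(\bar\partial)f(x),\qquad p(w)=\Lambda\big(e^{(\cdot|w)}I\big),
\end{equation}
where $p$ is read as a formal series. A homomorphism commutes with $\partial_a$ for $a\in\fp^+_1$, and hence with translations along $\fp^+_1$. Thus, when $\rho$ is regular,
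\begin{equation}\label{translate}
(\cF f)(x_1+x_2)=\cF\big(f(x_1+\cdot)\big)(x_2).
\end{equation}
When $\tau$ is regular, the adjoint $\cF^*$, taken degree by degree, is also a homomorphism. Since $(\cF^*f(0),v)=\langle\cF^*f,v\rangle_\rho=\langle f,\rK v\rangle_\tau$, we get
\begin{equation}\label{adjoint}
(\cF^*f)(x_1)=\big\langle f(x_1+\cdot),\rK\big\rangle_\tau .
\end{equation}
Apply \eqref{taylor} to \eqref{adjoint}, and to \eqref{translate} together with \eqref{kernel}. This proves the main theorem.

\begin{Theorem}[{\cite[Theorem 3.10]{N1}}]\label{main}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[(1)] Suppose $\tau$ is regular, and define the polynomial $F^*(\zeta)=\langle e^{(\cdot|\zeta)}I_V,\rK\rangle_\tau$. Then
\[
\cF^*\colon\cH_\tau(D,V)_{\tilde K}\to\cH_\rho(D_1,W)_{\tilde K_1},\qquad \cF^*f=F^*(\bar\partial)f\big|_{x_2=0},
\]
intertwines the $(\fg_1,\tilde K_1)$-actions.
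\item[(2)] Suppose $\tau$ or $\rho$ is regular, and put $F(x_2;w)=\langle e^{(\cdot|w)}I_W,\hat\rK(x_2;\cdot)^*\rangle_\rho$. Then
\[
\cF\colon\cH_\rho(D_1,W)_{\tilde K_1}\to\cO_\tau(D,V)_{\tilde K},\qquad (\cF f)(x)=F(x_2;\bar\partial)f(x_1),
\]
intertwines the $(\fg_1,\tilde K_1)$-actions. For a symmetric pair, $\hat\rK(x_2;y)$ is given by Lemma~\ref{odd}.
\end{enumerate}
\end{Theorem}

Corollary~\ref{conv} below shows that the series $F$ converges. The operator in (2) does not depend on the inner product on $\fp^+_1$ used to define both $F$ and $\bar\partial$.

\subsection{Continuity of intertwining operators}

Let $\{u_\alpha\}$ be an orthonormal basis of $\fp^+_1$, and write $\partial_\alpha$, $R_\alpha$ for $\partial_{u_\alpha}$, $R_{u_\alpha}$. Let $C_{\fk_1}$ be the Casimir element of $\fk_1$ for $\beta$, and put
\[
T_1=\tfrac12\Big(C_{\fk_1}+\sum_\alpha[u_\alpha,\bar u_\alpha]\Big),\qquad \cD=\sum_\alpha R_\alpha\partial_\alpha .
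\]
The element $T_1$ is central in $U(\fk_1^\BC)$. Let $t_W$ be its value on $W$.

\begin{Lemma}\label{casimir}
On $\cP(\fp^+_1,W)$, and hence on its image under any homomorphism, $\cD=T_1-t_W$.
\end{Lemma}

\begin{proof}
Half the Casimir element of $\fg_1$ is $T_1+\sum\bar u_\alpha u_\alpha$, which acts by $T_1-\cD$. This operator commutes with translations, and $((T_1-\cD)f)(0)=t_Wf(0)$. So it is the scalar $t_W$.
\end{proof}

The next theorem assumes neither regularity nor unitarity.

\begin{Theorem}\label{cont}
For each $r>0$, every homomorphism $J\colon\cP(\fp^+_1,W)\to\cP(\fp^+,V)$ extends to a continuous map $\cO(rD_1,W)\to\cO(rD,V)$. For $r=1$ the extension intertwines the $\tilde G_1$-actions.
\end{Theorem}

\begin{proof}
Assume $J\ne0$. Choose a character $\psi$ of $\tilde K^\BC$ such that $\tau\otimes\psi$ and $\rho\otimes\psi$ both give holomorphic discrete series. To do so, first make $\tau$ unitary, which makes $\rho$ unitary too, and then twist by a very negative power of $\det\operatorname{Ad}|_{\fp^+}$. We use these two $L^2$-norms, and put $s(g)^2=\sum_\alpha\|\partial_\alpha g\|^2$ on either space.

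The adjoint of $\partial_\alpha$ is $R_\alpha-d\psi([x,\bar u_\alpha])$, and multiplication by a linear function is bounded. So there is a constant $C$ with
\begin{equation}\label{ineq}
\big|\langle\cD g,g\rangle-s(g)^2\big|\le Cs(g)\|g\|,\qquad m\|f\|\le Cs(f).
\end{equation}
The first inequality holds for polynomials $g$ in either space. The second is Euler's identity for $f\in\cP(\fp^+_1,W)$ homogeneous of degree $m$.

Let $a_m$ be the norm of $J$ in degree $m$, and suppose $m>0$ and $a_m>0$. It is attained at some $f$ lying in one $\tilde K_1$-isotypic component. By Lemma~\ref{casimir}, $f$ and $Jf$ are eigenvectors of $\cD$ with the same eigenvalue. Put $\xi=s(f)/\|f\|$ and $\xi'=s(Jf)/\|Jf\|$. By \eqref{ineq}, $|\xi^2-\xi'^2|\le C(\xi+\xi')$ and $\xi\ge m/C$, so $\xi'\ge\xi-C\ge(1-C^2/m)\xi$. Since $J$ commutes with each $\partial_\alpha$, we have $s(Jf)\le a_{m-1}s(f)$, that is, $\xi'a_m\le\xi a_{m-1}$. Therefore
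\[
(1-C^2/m)\,a_m\le a_{m-1},
\]
and $a_m$ grows at most polynomially.

The map $J$ shifts degrees by a constant, because it commutes with $z$. The $L^2$-norms are dominated by the supremum norms, and they dominate point values on compact subsets. Hence, for $f=\sum f_m\in\cO(rD_1,W)$, $r''<r'<r$ and $t<1$, Cauchy's inequality gives
\begin{equation}\label{cauchy}
\sup_{tr''D}|Jf_m|\le C'a_m(r''/r')^m\sup_{r'D_1}|f|.
\end{equation}
So $Jf=\sum Jf_m$ is the required extension. For $r=1$ it commutes with $\fg_1$ by density, and hence with the connected group $\tilde G_1$.
\end{proof}

\begin{Corollary}\label{conv}
The symbol $F(x_2;w)=J(e^{(\cdot|w)}I_W)(x_2)$ is holomorphic on $(D\cap\fp^+_2)\times\overline{\fp^+_1}$. For $f\in\cO(D_1,W)$, the series $F(x_2;\bar\partial)f(x_1)$ converges to $Jf(x)$ locally uniformly on $\{|x_1|_\infty+|x_2|_\infty<1\}$.
\end{Corollary}

\begin{proof}
The first claim follows from continuity. For the second, $f(x_1+\cdot)$ is holomorphic on $rD_1$ with $r=1-|x_1|_\infty$, and \eqref{translate} holds for $J$ and $f$ by continuity. Expand $f(x_1+\cdot)$ in homogeneous parts, and apply \eqref{taylor} and \eqref{cauchy}.
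\end{proof}

\section{Preliminaries for explicit calculation}\label{s4}

From now on $G$ is simple and $(G,G_1)$ is symmetric. We take $\tau=\chi^{-\lambda}$, where $d\chi([x,\bar y])=(x|y)$. Exchanging $\fp^+_1$ and $\fp^+_2$ gives the associated symmetric pair, which we call the \emph{partner}. It has the same $K_1$, and we write $T_2$ for its element $T_1$.

\subsection{Polynomials on Jordan triple systems}

Put $\sfc=\frac12T_2$, acting on $\cP(\fp^+_2)$ through the natural action of $K_1$. By Lemma~\ref{casimir} for the partner, with an orthonormal basis $\{u_\alpha\}$ of $\fp^+_2$,
\[
\sfc=\tfrac12\sum_\alpha\partial_{Q(x)u_\alpha}\partial_{u_\alpha}.
\]
This is a second order operator that kills constants.

Suppose first that $\fp^+_2$ is simple. Let $e_1,\dots,e_r$ be a frame with strongly orthogonal roots $\gamma_1>\dots>\gamma_r$, where $\gamma_1$ is the highest root. Put $h_j=[e_j,\bar e_j]$ and $\varepsilon=(e_1|e_1)$, and let $d$ be the multiplicity of the restricted roots $\frac12(\gamma_i\pm\gamma_j)$, $i\neq j$. The Hua--Kostant--Schmid theorem \cite[Part~III, Theorem~V.2.1]{FKKLR} states that $\cP(\fp^+_2)=\bigoplus\cP_\bn$ over partitions $\bn$ with at most $r$ parts, where $\cP_\bn$ is irreducible with lowest weight $-\Lambda=-\sum n_j\gamma_j$.

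Let $\varrho_c$ and $\varrho_n$ be the half-sums of the compact and non-compact positive roots of the partner subgroup. Then $T_2$ acts on $\cP_\bn$ by $\frac12\beta(\Lambda,\Lambda+2\varrho_c-2\varrho_n)$. We have $\beta(\gamma_i,\gamma_j)=2\delta_{ij}/\varepsilon$, and counting restricted roots gives $(\varrho_c-\varrho_n)(h_j)=-1-d(j-1)$. So $\sfc$ has the eigenvalue
\begin{equation}\label{content}
c(\bn)=\frac1\varepsilon\sum_j\bigg[\binom{n_j}2-\frac d2(j-1)n_j\bigg].
\end{equation}
Adding a box in row $j$ increases $c(\bn)$ by $\big(n_j-\frac d2(j-1)\big)/\varepsilon$. If $\fp^+_2$ has two simple ideals, a signature $\bn$ is a pair of partitions and $c$ is additive.

\begin{Lemma}\label{product}
If $\fp^+_2$ is simple and $\cP_\bn\subset\cP_\bk\cdot\cP_\bm$, then $|\bn|=|\bk|+|\bm|$ and $0\le n_j-k_j\le m_1$. In particular, $\cP_\bk\cdot\cP_{(m,\dots,m)}=\cP_{\bk+(m,\dots,m)}$.
\end{Lemma}

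\begin{proof}
The lowest weight of $\cP_\bn$ is that of $\cP_\bk$ plus a weight $-\eta$ of $\cP_\bm$, so $\eta(h_j)=2(n_j-k_j)$. The eigenvalues of $h_j$ on $\fp^+_2$ are non-negative, so $\eta(h_j)\ge0$. Also $h_j$ is conjugate to the dominant element $h_1$, so $\eta(h_j)\le2m_1$.
\end{proof}

We write $\bm^2=(m_1,m_1,m_2,m_2,\dots)$ and $(\lambda+\bs)_{\bm,d}=\prod_j\big(\lambda+s_j-\frac d2(j-1)\big)_{m_j}$. For $\Sym(s)$, $M(q,s)$ and $\Skew(s)$, the space $\cP_\bn$ is the Schur module $S_{2\bn}$, $S_\bn\boxtimes S_\bn$ and $S_{\bn^2}$ respectively. Here each ${\rm GL}$ factor acts through its defining representation or the dual, as appropriate.

We treat $\BC^n\subset\BC^{n+n'}$, with quadratic form $q$, as having $r=2$, $d=n-2$ and $\varepsilon=1$ also when $n\le2$. For $n=2$ the signatures are arbitrary pairs, and for $n=1$ they are $(\lceil l/2\rceil,\lfloor l/2\rfloor)$. Formula \eqref{content} and the relation $q\cP_\bn=\cP_{\bn+(1,1)}$ remain true.

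\subsection{The polynomial $L$}

Put $L(x;w)=\frac12(Q(x)w|w)$ for $x\in\fp^+_2$ and $w\in\fp^+_1$. It is $K_1$-invariant, so $L^m$ defines a $K_1$-map $\cP(\fp^+_1)\to\cP(\fp^+_2)$. The partner's polynomial is $\overline L$, so $L^m$ involves the same $K_1$-types for a pair and its partner.

Table~\ref{pairs} lists, up to covering, the pairs of \cite[(1.2)]{N1}. We exclude the degenerate sizes for which $L=0$. The space $\fp^+_1$ can be read from the partner's row. Passing from $SU(q,s)$ to $U(q,s)$ only twists both representations by a character of the group.

\begin{table}[ht]
\centering\small
\begin{tabular}{crlllccc}
Type&Row&$G$&$G_1$&$\fp^+_2$&$d$&Partner&$c_1$\\\hline
I&1&$SU(q,s)$&$S(U(q',s')\times U(q'',s''))$&$M(q',s'')\oplus M(q'',s')$&2&1&$0$\\
&2&$Sp(s,\BR)$&$U(s',s'')$&$\Sym(s')\oplus\Sym(s'')$&1&6&$1/2$\\
&3&$SO^*(2s)$&$U(s',s'')$&$\Skew(s')\oplus\Skew(s'')$&4&8&$-1$\\
&4&$E_{6(-14)}$&$U(1)\times SO^*(10)$&$\BC\oplus M(1,5)$&2&11&$-2$\\
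&5&$E_{7(-25)}$&$U(1)\times E_{6(-14)}$&$\BC\oplus\BC^{10}$&8&13&$-3$\\\hline
II&6&$Sp(s,\BR)$&$Sp(s',\BR)\times Sp(s'',\BR)$&$M(s',s'')$&2&2&$0$\\
&7&$SU(s,s)$&$Sp(s,\BR)$&$\Skew(s)$&4&9&$-1/2$\\\hline
III&8&$SO^*(2s)$&$SO^*(2s')\times SO^*(2s'')$&$M(s',s'')$&2&3&$0$\\
&9&$SU(s,s)$&$SO^*(2s)$&$\Sym(s)$&1&7&$1/2$\\
&10&$SO_0(2,n)$&$SO_0(2,n')\times SO(n'')$&$\BC^{n''}$&$n''-2$&10&$1-n'/2$\\
&11&$E_{6(-14)}$&$SL(2,\BR)\times SU(1,5)$&$\Skew(5)$&4&4&$0$\\
&12&$E_{6(-14)}$&$SU(2,4)\times SU(2)$&$M(4,2)$&2&12&$-1$\\
&13&$E_{7(-25)}$&$SL(2,\BR)\times Spin_0(2,10)$&$M(1,2;\BO)^\BC$&6&5&$0$\\
&14&$E_{7(-25)}$&$SU(2)\times SO^*(12)$&$M(2,6)$&2&15&$-2$\\
&15&$E_{7(-25)}$&$SU(2,6)$&$\Skew(6)$&4&14&$-1$
\end{tabular}
\caption{In type I, $d$ refers to the second summand. In rows 6 and 8, $s'\le s''$.}\label{pairs}
\end{table}

We have $\varepsilon=2$ in type II, and $\varepsilon=1$ for every simple ideal in the other rows. This is clear for the classical groups. In the exceptional rows, $G_1$ has full rank and all roots of $G$ have the same length, so a root vector in $\fp^+_2$ is a multiple of a primitive tripotent of $\fp^+$.

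Write $e^L=\sum\Phi_{\bmu}$ with $\Phi_{\bmu}(\cdot\,;w)\in\cP_{\bmu}$.

\begin{Lemma}\label{types}
If $\Phi_{\bmu}\ne0$, then for some partition $\bm$ we have $\bmu=(\bm,\bm)$ in type {\rm I}, $\bmu=2\bm$ in type {\rm II}, and $\bmu=\bm^2$ in type {\rm III}. In rows $4$, $5$ and $10$--$15$, $\bm$ has at most one part.
\end{Lemma}

\begin{proof}
The type $\cP_{\bmu}$ also occurs in $\cP(\fp^+_1)$. In rows 1--3 and 6--9, comparing Schur modules gives the claim. In row 10, $L=-q(x)\overline{q(w)}$.

In rows 11--15, $Q(e_1)w\in\BC e_1\cap\fp^+_1=0$. So the submodule spanned by the polynomials $L(\cdot\,;w)$ vanishes at $e_1$. It cannot contain $\cP_{(2)}\ni(x|e_1)^2$, so $L\in\cP_{(1,1)}$. In rows 11--14 the rank is two, and Lemma~\ref{product} gives $L^m\in\cP_{(m,m)}$.

Rows 4, 5 and 15 are partners of rows just treated. So $L^m$ lies in the single type whose lowest weight is $m$ times that of $L$. This settles row 15. In rows 4 and 5, if the tripotent $e$ spans the summand $\BC$, then $[e,\bar e]$ acts by $2$ on that summand, by $1$ on $\fp^+_1$, and by $0$ on the other summand. Invariance forces $L\in\cP_{((1),(1))}$, and hence $L^m\in\cP_{((m),(m))}$.
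\end{proof}

In particular $L$ lies in a single type $\cP_L$. Let $c_i$ be the value of $\frac12T_i$ on it. By \eqref{content},
\[
c_2=0,\quad \tfrac12,\quad -\tfrac d2\qquad\text{in types I, II, III respectively}.
\]
The number $c_1$ is the partner's $c_2$, which gives the last column of the table.

\subsection{The Casimir equation}

Let $W=\cP_\bk\otimes\chi^{-\lambda}$, and let $\rK$ be given by the inclusion $\cP_\bk\subset\cP(\fp^+_2)$. For large real $\lambda$, $\rho$ is regular, so $\cF$ is defined. In each degree the map $M_\rho\to\cP(\fp^+_1,W)$ depends polynomially on $\lambda$, so $\cF$ and $F$ have coefficients rational in $\lambda$. We may therefore treat $\lambda$ as an indeterminate. The part of $F(x;w)$ of degree $j$ in $w$ has degree $|\bk|+j$ in $x\in\fp^+_2$.

Let $H=\frac12(T_1-t_W)$ act on $\cP(\fp^+_2)\otimes\chi^{-\lambda}$, that is, in the variable $x$.

\begin{Proposition}\label{equation}
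Among series with this homogeneity, $F$ is the unique solution of
\[
HF=LF,\qquad F|_{w=0}=\rK .
\]
On the $\cP_\bn$-component of $L^m\rK$, the operator $H$ is the scalar $c(\bn)-c(\bk)+m(\lambda+c_1-c_2)$.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{casimir} to $\cF(e^{(\cdot|w)}I_W)=e^{(x_1|w)}F(x_2;w)$, and set $x_1=0$. There $R_\alpha=\partial_{Q(x_2)u_\alpha}$, and $Q(x_2)u_\alpha\in\fp^+_1$. Hence
\[
2HF=\sum_\alpha(Q(x_2)u_\alpha|w)(u_\alpha|w)F=2LF .
\]
By Lemma~\ref{casimir} for the partner, $T_2$ acts on $\cP(\fp^+_2)\otimes\chi^{-\lambda}$ by $2\sfc+\lambda E$ plus a constant, where $E$ is the Euler operator. The element $Z=\frac12(T_1-T_2)$ lies in the centre of $\fk_1^\BC$. Its natural action is a derivation with $ZL=(c_1-c_2)L$. Thus $H=\sfc+\frac\lambda2E+Z+\text{const}$, and $H\rK=0$ fixes the constant. This gives the stated eigenvalue.

In degree $|\bk|+j$, $H$ is $j\lambda/2$ plus an operator independent of $\lambda$. It is invertible for $j>0$, which gives uniqueness.
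\end{proof}

The first assertion holds for every symmetric pair. When $L=0$ it gives $F=\rK$, the multiplication operators of \cite[(1.1)]{N1}.

Let $\cK_\bn=\Proj_\bn(e^L\rK)$, where $\Proj_\bn$ is the projection onto $\cP_\bn$ in the variable $x$. Call $\bn\to\tilde\bn$ a \emph{step} if $\cP_{\tilde\bn}\subset\cP_L\cdot\cP_\bn$ and $\cP_{\tilde\bn}$ occurs in $\cP(\fp^+_1)\otimes\cP_\bk$. Let $\Sigma$ be the set of signatures reached from $\bk$ by steps.

By invariance, $\Proj_{\tilde\bn}(L\cK_\bn)=0$ unless $\bn\to\tilde\bn$ is a step. By induction on the degree, $\cK_\bn=0$ for $\bn\notin\Sigma$. The $\Phi_{\bmu}$ have distinct types in $w$, so each $\Phi_{\bmu}\rK$ also has components only in $\Sigma$.

\begin{Proposition}\label{criterion}
Suppose that numbers $\omega(\bn)$ and non-zero polynomials $b(\bn)\in\BC[\lambda]$ are given for $\bn\in\Sigma$, with $b(\bk)=1$, such that
\begin{enumerate}\itemsep=0pt
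\item[(a)] $\omega(\bn)=c(\bn)-\frac12c(\bmu)$ whenever $\Phi_{\bmu}\ne0$ and $\cP_\bn\subset\cP_{\bmu}\cdot\cP_\bk$;
\item[(b)] $b(\tilde\bn)/b(\bn)=\lambda+c_1-\frac12c_2+\omega(\tilde\bn)-\omega(\bn)$ for every step $\bn\to\tilde\bn$.
\end{enumerate}
Then $F=\sum_\bn\cK_\bn/b(\bn)$. For every $\lambda\in\BC$ that is not a pole of a term of this sum,
\begin{equation}\label{formula}
(\cF f)(x_1+x_2)=\sum_\bn\frac1{b(\bn)}\cK_\bn(x_2;\bar\partial)f(x_1)
\end{equation}
defines a continuous $\tilde G_1$-intertwining map $\cO_\rho(D_1,W)\to\cO_\tau(D)$, with convergence as in Corollary~\ref{conv}.
\end{Proposition}

\begin{proof}
Define the first order bilinear operator $\Gamma$ by $\sfc(fg)=\sfc(f)g+2\Gamma(f,g)+f\sfc(g)$. Then $\sfc(e^L)=e^L(c_2L+\Gamma(L,L))$ and
\[
\sfc(e^L\rK)=e^L\big(c(\bk)\rK+c_2L\rK+2\Gamma(L,\rK)+\Gamma(L,L)\rK\big).
\]
Let $A=\sum_{\bn\in\Sigma}\omega(\bn)\Proj_\bn$. By (a),
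\[
A(e^L\rK)=\sfc(e^L\rK)-\tfrac12\sfc(e^L)\rK=e^L\big(c(\bk)\rK+\tfrac12c_2L\rK+2\Gamma(L,\rK)+\tfrac12\Gamma(L,L)\rK\big).
\]
Let $N$ multiply terms of degree $2m$ in $w$ by $m$. It commutes with $A$, and it multiplies the four terms in the last bracket by $0,1,1,2$. Also $Le^L\rK=Ne^L\rK$ and $(N-L)(e^Lg)=e^LNg$. Therefore
\begin{align}
[A,L]e^L\rK&=(N-L)A(e^L\rK)=e^L\big(\tfrac12c_2L\rK+2\Gamma(L,\rK)+\Gamma(L,L)\rK\big)\notag\\
&=\big(\sfc-c(\bk)-\tfrac12c_2L\big)e^L\rK .\label{key}
\end{align}
By Proposition~\ref{equation}, $He^L\rK=(\sfc-c(\bk)+(\lambda+c_1-c_2)L)e^L\rK$. So \eqref{key} gives
\[
He^L\rK=\big([A,L]+(\lambda+c_1-\tfrac12c_2)L\big)e^L\rK .
\]
Taking the $\tilde\bn$-component and using (b), we obtain
\[
H\cK_{\tilde\bn}=\sum_\bn\frac{b(\tilde\bn)}{b(\bn)}\Proj_{\tilde\bn}(L\cK_\bn).
\]
Thus $\sum\cK_\bn/b(\bn)$ solves the Casimir equation, and it equals $F$. The intertwining relations on polynomials are rational identities in $\lambda$, so they hold away from the poles. Now apply Theorem~\ref{cont} and Corollary~\ref{conv}.
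\end{proof}

\section{Explicit calculation of intertwining operators}\label{s5}

It remains to check (a) and (b). In each theorem below, ``\eqref{formula} holds'' refers to the full conclusion of Proposition~\ref{criterion}. We write $\bn+k$ for $\bn+(k,\dots,k)$.

\subsection{$\cF$ for pairs of type I}

Let $\bk=((k,\dots,k),\bl)$ with $\bl$ arbitrary, and write $\bn=(\bn',\bn'')$. In (a) we have $\bmu=(\bm,\bm)$, and $\bn'=\bm+k$ by Lemma~\ref{product}. The number $c(\bm)$ is the same for both ideals, since they have the same $d$ or $\bm$ has at most one part. Moreover $c(\bm+k)=c(k,\dots,k)+c(\bm)+k|\bm|$. So (a) holds with
\[
\omega(\bn)=c(\bn'')+k|\bn'|+\text{const}.
\]
A step adds one box to $\bn'$ and one to $\bn''$, say in row $j$. The right side of (b) is then $\lambda+c_1+k+n''_j-\frac d2(j-1)$. This proves the following.

\begin{Theorem}\label{t1}
In rows $1$--$5$, for $\bk=((k,\dots,k),\bl)$, formula \eqref{formula} holds with
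\[
b(\bn)=(\lambda+c_1+k+\bl)_{\bn''-\bl,\,d}.
\]
\end{Theorem}

This contains \cite[Theorems~5.7(2), 5.10]{N1}. Row 5 is the case that is conditional there.

\subsection{$\cF$ for pairs of type II}

Let $\langle l\rangle=(1,\dots,1,0,\dots,0)$ have $l$ ones, and let $\bk=\langle l\rangle+k$. In row 7 with $s$ odd, take $k=0$. Consider the factor ${\rm GL}(s')$ in row 6, or ${\rm GL}(s)$ in row 7. It acts on $\cP_\bk$ by copies of $\det^k\otimes\bigwedge^l$, or of $\det^k\otimes\bigwedge^{2l}$. It acts on $\cP(\fp^+_1)$ by Schur modules with even parts. By Pieri's rule, every $\bn\in\Sigma$ has the form
\[
\bn=2\bm+\bl+k,\qquad \bl\in\{0,1\}^r,\quad|\bl|=l .
\]
Parity determines the Schur module of $\cP(\fp^+_1)$ from which $\bn$ arises, so $\bmu=2\bm$ in (a).

Put $\bt=\bm+\bl$, so that $t_j=\lceil(n_j-k)/2\rceil$. Using $l_j^2=l_j$ and $|\bl|=l$ in \eqref{content}, we find
\[
\omega(\bn)=c(\bn)-\tfrac12c(2\bm)=\sum_j\Big[\tfrac12t_j^2+\big(k-\tfrac14-\tfrac d4(j-1)\big)t_j\Big]+\text{const}.
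\]
In a step no $t_j$ decreases, and $|\bt|=(|\bn|-kr+l)/2$ increases by one. So exactly one $t_j$ increases by one. The right side of (b) is then $\lambda+c_1+k+t_j-\frac d4(j-1)$.

\begin{Theorem}\label{t2}
In rows $6$ and $7$, for $\bk$ as above, formula \eqref{formula} holds with
\[
b(\bn)=(\lambda+c_1+k+\langle l\rangle)_{\bm+\bl-\langle l\rangle,\,d/2}.
\]
\end{Theorem}

This contains \cite[Theorems~5.7(1), 5.17(1)]{N1}.

\subsection{$\cF$ for pairs of type III and rank at most three}

Let $r\le3$ and let $\bk$ be arbitrary. If $r=2$, put $k_3=n_3=0$. In (a), Lemma~\ref{types} gives $\bmu=(m,m)$ with $m=(|\bn|-|\bk|)/2$, and this defines $\omega$. Put $m_h=m+k_h-n_h$ for $h=1,2,3$.

By Lemma~\ref{product}, a step adds boxes in two different rows $i<j$. If $h$ is the third index, then $m$ and $m_h$ increase by one, while $m_i$ and $m_j$ are unchanged. Since $n_i+n_j=k_i+k_j+m+m_h$, the right side of (b) is
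\[
\lambda+c_1+\tfrac d4+\big(n_i+n_j-\tfrac d2(i+j-2)\big)-\tfrac12\big(2m-\tfrac d2\big)
=\lambda+c_1+k_i+k_j-\tfrac d2(i+j-3)+m_h .
\]

\begin{Theorem}\label{t3}
In type {\rm III} with $r\le3$, which includes rows $10$--$15$, formula \eqref{formula} holds for every $\bk$ with
\[
b(\bn)=\big(\lambda+c_1+(k_1+k_2,\,k_1+k_3,\,k_2+k_3)\big)_{(m_3,m_2,m_1),\,d}.
\]
For $r=2$ this reads $F=\sum_m L^m\rK/\big(m!\,(\lambda+c_1+k_1+k_2)_m\big)$.
\end{Theorem}

This contains \cite[Theorems~5.7(5)--(7), 5.12, 5.19]{N1}. In row 14, only $k_2=0$ is treated there.

\subsection{$\cF$ for pairs of type III and arbitrary rank}

In rows 8 and 9 we have $r=s'$ and $r=s$. Consider two families:
\[
\bk=(k+l,k,\dots,k)\quad(\eta=0),\qquad\qquad\bk=(k+l,\dots,k+l,k)\quad(\eta=1).
\]
Let $I=\{2p-\eta:1\le p\le\lfloor r/2\rfloor\}$, and let $k^*=k+\eta l$ be the common value of $k_i$ for $i\in I$.

Put $\nu=1$ in row 8 and $\nu=2$ in row 9. The factor ${\rm GL}(r)$ acts on $\cP_\bn$ by copies of $S_{\nu\bn}$, and on $\cP(\fp^+_1)$ by modules $S_{\ba^2}$. On $\cP_\bk$ it acts by $\det^{\nu k^*}$ times $S_{(\nu l)}$ if $\eta=0$, or times its dual if $\eta=1$.

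By Pieri's rule, $S_{\nu\bn}\subset S_{\ba^2}\otimes S_{\nu\bk}$ forces $\nu(\bn-k^*)$ to interlace $\ba^2$. Thus $\ba=\nu\bm$, where $m_p=n_{2p-\eta}-k^*$, and comparing degrees gives $|\bn|-|\bk|=2|\bm|$. Hence $\bmu=\bm^2$ in (a), which defines $\omega$. Moreover, each step adds one box in a row $2p-\eta\in I$ and one in a row $j\notin I$. The right side of (b) is
\begin{multline*}
\lambda+c_1+\tfrac d4+\big(m_p+k^*+n_j-\tfrac d2(2p-\eta+j-2)\big)-\tfrac12\big(2m_p-\tfrac d2(4p-3)\big)\\
=\lambda+c_1+k^*+n_j-\tfrac d2(j-1-\eta).
\end{multline*}

\begin{Theorem}\label{t4}
In rows $8$ and $9$, for both families of $\bk$, formula \eqref{formula} holds with
\[
b(\bn)=\prod_{j\notin I}\big(\lambda+c_1+k^*+k_j-\tfrac d2(j-1-\eta)\big)_{n_j-k_j}.
\]
\end{Theorem}

This contains \cite[Theorems~5.7(3)--(4), 5.17(2)--(3), 7.2]{N1}. The case of odd $r$ and $\eta=1$ in row 9, completed by a separate argument in \cite[Section~7]{N1}, needs no special treatment.

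\begin{Remark}
The polynomials displayed in the cited theorems are our $\cK_\bn$, or sums of those with equal denominators, written in coordinates. The operator $\frac1\varepsilon\overline{\partial/\partial x_1}$ of \cite[Section~1]{N1} is our $\bar\partial$. Two misprints should be kept in mind when comparing. In \cite[Theorem~5.12]{N1} the last subscript $2$ should be our $d$; the quotient of Pochhammer symbols computed just before that theorem simplifies to our value. In the odd case of \cite[Theorem~5.7(4)]{N1}, $\lfloor s/2\rfloor$ should be $\lfloor s'/2\rfloor$.
\end{Remark}

\begin{Remark}
The projection operators of \cite[Sections~5.1, 5.2]{N1} are direct applications of Theorem~\ref{main}(1). For example, take $(G_0\times G_0,\Delta G_0)$ and $\tau=\chi^{-\lambda}\boxtimes\chi^{-\lambda'}$. Split $\rK(x_L-x_R)$ into components $\rK_{\bm,\bn}$ in $\cP_\bm\otimes\cP_\bn$. The formula $\langle e^{(\cdot|\zeta)},f\rangle_\lambda=\overline{f(\zeta)}/(\lambda)_{\bm,d}$ for $f\in\cP_\bm$ \cite{FK} then gives $F^*=\sum\rK_{\bm,\bn}^*/\big((\lambda)_{\bm,d}(\lambda')_{\bn,d}\big)$. We offer no further simplification of these applications, and we do not revisit the residues studied in \cite[Section~6]{N1}.
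\end{Remark}

\begin{thebibliography}{99}\small\itemsep=0pt
\bibitem{BOO} Branson T., \'Olafsson G., {\O}rsted B., Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup, \emph{J. Funct. Anal.} \textbf{135} (1996), 163--205.
\bibitem{CS} \v{C}ap A., Sou\v{c}ek V., Curved Casimir operators and the BGG machinery, \emph{SIGMA} \textbf{3} (2007), 111, arXiv:0708.3180.
\bibitem{DLO} Duval C., Lecomte P., Ovsienko V., Conformally equivariant quantization: existence and uniqueness, \emph{Ann. Inst. Fourier} \textbf{49} (1999), 1999--2029.
\bibitem{EHW} Enright T., Howe R., Wallach N., A classification of unitary highest weight modules, \emph{Progr. Math.}, Vol.~40, Birkh\"auser, 1983, 97--143.
\bibitem{FKKLR} Faraut J., Kaneyuki S., Kor\'anyi A., Lu Q.-K., Roos G., Analysis and geometry on complex homogeneous domains, \emph{Progr. Math.}, Vol.~185, Birkh\"auser, 2000.
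\bibitem{FK} Faraut J., Kor\'anyi A., Function spaces and reproducing kernels on bounded symmetric domains, \emph{J. Funct. Anal.} \textbf{88} (1990), 64--89.
\bibitem{JV} Jakobsen H.P., Vergne M., Restrictions and expansions of holomorphic representations, \emph{J. Funct. Anal.} \textbf{34} (1979), 29--53.
\bibitem{K1} Kobayashi T., Multiplicity-free theorems of the restrictions of unitary highest weight modules with respect to reductive symmetric pairs, \emph{Progr. Math.}, Vol.~255, Birkh\"auser, 2008, 45--109.
\bibitem{K2} Kobayashi T., A program for branching problems in the representation theory of real reductive groups, \emph{Progr. Math.}, Vol.~312, Birkh\"auser, 2015, 277--322.
\bibitem{KP} Kobayashi T., Pevzner M., Differential symmetry breaking operators: I.~General theory and F-method, \emph{Selecta Math.} \textbf{22} (2016), 801--845.
\bibitem{KM} Kor\'anyi A., Misra G., Homogeneous Hermitian holomorphic vector bundles and the Cowen--Douglas class over bounded symmetric domains, arXiv:1806.01955.
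\bibitem{Lo} Loos O., Jordan pairs, \emph{Lecture Notes in Math.}, Vol.~460, Springer, 1975.
\bibitem{N0} Nakahama R., Norm computation and analytic continuation of vector valued holomorphic discrete series representations, \emph{J. Lie Theory} \textbf{26} (2016), 927--990, arXiv:1506.05919.
\bibitem{N1} Nakahama R., Construction of intertwining operators between holomorphic discrete series representations, \emph{SIGMA} \textbf{15} (2019), 036, arXiv:1804.07100.
\bibitem{N2} Nakahama R., Computation of weighted Bergman inner products on bounded symmetric domains and restriction to subgroups, \emph{SIGMA} \textbf{18} (2022), 033, arXiv:2105.13976.
\bibitem{N3} Nakahama R., Computation of weighted Bergman inner products on bounded symmetric domains and restriction to subgroups II, arXiv:2406.01905.
\bibitem{N4} Nakahama R., Holographic operators for the tensor products of the spaces of holomorphic functions on Hermitian symmetric spaces of tube type, arXiv:2603.21472.
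\bibitem{OV} {\O}rsted B., Vargas J.A., Branching laws and a duality principle, Part~I, arXiv:2412.08351.
\bibitem{PZ} Peng L., Zhang G., Tensor products of holomorphic representations and bilinear differential operators, \emph{J. Funct. Anal.} \textbf{210} (2004), 171--192.
\end{thebibliography}

\end{document}
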